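\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Non-Commutativity, Positivity and GRB Time Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the non-commutative dilaton-photon model of Li, Pang and Wang for a rapidly oscillating background of general waveform and amplitude, with an error bound independent of the number of oscillations. The squared phase velocity is a positive-definite function of momentum, and this determines which time delay laws the model can produce. They include an exactly linear law without birefringence, and exclude every power of the energy above the second. The earlier WKB formula fails at the parameters fitted to GRB 080916C, which give an advance of 1.3 ms instead of a delay of 16.54 s. The solution extends to an oscillating scale factor, a case previously left open.
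\end{abstract}

\maketitle

\section{Introduction}

A photon of energy $13.22^{+0.70}_{-0.54}$ GeV from GRB 080916C, at $z=4.35$, arrived 16.54 s after the trigger \cite{GRB080916C}. Later bursts have sharply limited the part of such a lag that can come from propagation. GRB 090510 puts the scale of a linear dispersion above the Planck mass \cite{GRB090510,Vasileiou}. For subluminal linear and quadratic dispersion, the LHAASO data on GRB 221009A give $E_{{\rm QG},1}>1.0\times10^{20}$ GeV and $E_{{\rm QG},2}>6.9\times10^{11}$ GeV \cite{LHAASO}.

These limits assume a power law \cite{ACEMNS}, so one would like to know which laws a given theory allows. In local effective field theory, the linear term has opposite signs for the two helicities \cite{MP}. A linear delay common to both helicities arises from scattering on D-particles \cite{foam}. A linear delay has also been derived for a scalar field in $\kappa$-deformed cosmology, at first order in the deformation \cite{ABP}.

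The work closest to ours is that of Li, Pang and Wang \cite{LPW}. They coupled the photon to an oscillating dilaton, using the form of space-time non-commutativity introduced by Brandenberger and Ho \cite{BH}. They obtained a delay for a small sinusoidal oscillation in the WKB approximation. We know of no later calculation in this model.

In this letter we remove the restrictions on waveform and amplitude and do without WKB. The time delay is given by Eq.~\eqref{main}, to all orders in the non-commutative length. We prove a positivity property, Eq.~\eqref{pos}, and use it to classify the possible delay laws. We then compare these laws with data, and finally treat an oscillating metric.

Several tools are borrowed. Adiabatic following of Floquet solutions is a standard idea \cite{Holthaus}. The averaging of a rapidly modulated medium, and its finite-frequency corrections, are known in commutative optics \cite{optics}. Positive sums of squared sines were studied by von Neumann and Schoenberg \cite{vNS}. What is new here is the momentum dependence that non-commutativity gives to the average, its positivity, and the consequences for the delay.

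\section{Non-Commutative Dilaton-Photon Coupling beyond WKB}

We take the mode equation of \cite{LPW} as the definition of the model. In the metric $ds^2=-a^{-2}d\tau^2+a^2d{\bf x}^2$, it reads
\begin{equation}\label{eom}
\partial_\tau\big(a^2\tilde\Phi\,\partial_\tau A\big)+k^2a^{-2}\tilde\Phi A=0~,\qquad
\tilde\Phi=\tfrac12\left[\Phi(\tau+l_N^2k)+\Phi(\tau-l_N^2k)\right]~,
\end{equation}
where $l_N$ is the non-commutative length. Both polarizations obey this equation, so there is no birefringence. The scale factor increases monotonically to $a=1$ today.

As in \cite{LPW}, the dilaton is a prescribed background. We write $\Phi=\Phi_0U(\omega\tau)$, with
\begin{equation}
U(\theta)=1+\epsilon f(\theta)~,\qquad f(\theta)=\sum_{n\ge1}f_n\cos(n\theta+\theta_n)~,\qquad |f|\le1~,
\end{equation}
and $0\le\epsilon\le\epsilon_*<1$. The waveform $f$ is either continuously differentiable or a step function. In the second case, derivatives with respect to $k$ are taken away from isolated kinks. Ref.~\cite{LPW} has $f=\cos\theta$ and $\epsilon=\Phi_1/\Phi_0\ll1$.

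The natural variables are
\begin{equation}
\theta=\omega\tau~,\qquad x=\omega l_N^2k~,\qquad \kappa=\frac{k}{\omega a^2}~.
\end{equation}
During the flight $x$ is constant, while $\kappa$ decreases from its value $\kappa_e=k(1+z)^2/\omega$ at emission. Let $U_\pm=U(\theta\pm x)$, $\tilde U=(U_++U_-)/2$ and $P=\tilde U\partial_\theta A/\kappa$. For $Y=(A,P)^T$, Eq.~\eqref{eom} is exactly
\begin{equation}\label{sys}
\partial_\theta Y=\kappa NY~,\qquad N=\begin{pmatrix}0&p\\-r&0\end{pmatrix}~,\qquad p=1/\tilde U~,\quad r=\tilde U~.
\end{equation}
Angle brackets will denote the average over one period of $\theta$. Since $\av{1/U_\pm}=\av{1/U}$,
\begin{equation}\label{id}
\av{1/U}-\big\langle1/\tilde U\big\rangle=\av{\frac{(U_+-U_-)^2}{2U_+U_-(U_++U_-)}}\ge0~.
\end{equation}
Thus $\av p\av r$ is largest at $x=0$. We call its value there $c_0^2$. By convexity, $c_0$ increases with $\epsilon$.

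We first hold $\kappa$ fixed. Let $T(\theta)$ be the fundamental matrix of \eqref{sys} with $T(0)=1$, and let ${\cal M}=T(2\pi)$. Both have unit determinant and are analytic in $\kappa$ and $\epsilon$.

Lyapunov's criterion \cite{MW} concerns $y''+Vy=0$ with $V>0$ of period $\ell$. It states that the monodromy has trace in $(-2,2)$ if $\ell\int_0^\ell V<4$. In the variable $\int p\,d\theta$, Eq.~\eqref{sys} has this form with $V=\kappa^2r/p$, and $\ell\int V=4\pi^2\kappa^2\av p\av r$. We therefore assume
\begin{equation}\label{cond}
\pi c_0\kappa_e\le\gamma_*<1~,
\end{equation}
which keeps the photon below the first parametric resonance throughout its flight. The parameters $\kappa$, $\epsilon$ and $x$ mod $2\pi$ then range over a compact set. The constants in our error terms depend only on $f$, $\epsilon_*$ and $\gamma_*$.

Define the phase velocity $c(\kappa,x)$ and a matrix $B$ by
\begin{equation}
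\cos(2\pi\kappa c)=\tfrac12\,{\rm tr}\,{\cal M}~,\qquad 0<2\pi\kappa c<\pi~,\qquad
B=c\,\frac{{\cal M}-\cos(2\pi\kappa c)}{\sin(2\pi\kappa c)}~.
\end{equation}
Then $B$ is real and traceless, $\det B=c^2$, and ${\cal M}=e^{2\pi\kappa B}$. Since ${\cal M}=1+2\pi\kappa\av N+O(\kappa^2)$, $B$ is analytic also at $\kappa=0$, where it equals $\av N$. In particular
\begin{equation}\label{czero}
c(0,x)^2=\av p\av r~.
\end{equation}

Let $J$ be the matrix $N$ with $p=r=1$. The matrix $S=-JB/c$ is symmetric with unit determinant. It is positive at $\kappa=0$, and so everywhere by continuity. Hence $R=S^{-1/2}$ is analytic and satisfies $R^{-1}BR=cJ$. It follows that
\begin{equation}
Q(\theta,\kappa)=T(\theta)\,R\,e^{-\theta\kappa cJ}
\end{equation}
is periodic in $\theta$ and obeys $\partial_\theta Q=\kappa NQ-\kappa cQJ$. At $\epsilon=0$ we have $Q=1$ for all $\kappa$, so $\partial_\kappa Q=O(\epsilon)$. At $\kappa=0$, $Q$ is a diagonal matrix $R_0$ independent of $\theta$. Thus $Q=R_0+O(\epsilon\kappa)$.

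We now let $\kappa$ vary with the expansion and put $Y=Q(\theta,\kappa(\theta))Z$. This gives the exact equation
\begin{equation}
\frac{dZ}{d\theta}=\kappa c\,JZ-\frac{d\kappa}{d\theta}\,Q^{-1}(\partial_\kappa Q)\,Z~.
\end{equation}
The first term generates a rotation, which preserves norms. Because $\kappa$ is monotonic, the norm of the matrix in the second term has integral $O(\epsilon\kappa_e)$. Gronwall's inequality, applied in the rotating frame, then yields
\begin{equation}\label{transfer}
Y_{\rm today}=R_0\left[e^{\varphi J}+O(\epsilon\kappa_e)\right]R_0^{-1}\,Y_{\rm emitted}~,\qquad
\varphi(k)=k\int c(\kappa,x)\,d\eta~,
\end{equation}
where $d\eta=d\tau/a^2$ is conformal time. The error does not grow with the number of oscillations.

The right-moving mode $R_0(1,-i)^T$ is multiplied by $e^{-i\varphi}$. By Parseval's theorem, a right-moving packet agrees in $L^2$ with the packet propagated by this phase, up to a relative error $O(\epsilon\kappa_e)$. It therefore covers the comoving distance $d\varphi/dk$. For $k\to0$ this distance is $c_0D$, where
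\begin{equation}
D(z)=\int d\eta=\int_0^z\frac{dz'}{H(z')}~.
\end{equation}
The delay relative to soft photons is then
\begin{equation}\label{delay}
\Delta t=\int d\eta\left[1-\frac1{c_0}\frac{\partial(kc)}{\partial k}\right]~.
\end{equation}
Here and below we work to first order in the ratio of the delay to $D$, which is about $10^{-17}$ for GRB 080916C.

To compare with \cite{LPW}, we expand $c$ in $\epsilon$ at fixed $\kappa$. Put $m=(p+r)/2$, $j=(p-r)/2$ and $\zeta=(A-iP)/(A+iP)$. Eq.~\eqref{sys} gives
\begin{equation}
\partial_\theta\ln(A+iP)=-i\kappa(m-j\zeta)~,\qquad
\partial_\theta\zeta=i\kappa\,(2m\zeta-j-j\zeta^2)~.
\end{equation}
On the right-moving Floquet solution, $\zeta$ is periodic and $O(\epsilon)$, and $c=\av{m-j\zeta}$. At first order the Fourier coefficients of $\zeta$ are $\zeta_n=-\kappa j_n/(n-2\kappa)$. Since $j_0=O(\epsilon^2)$,
\begin{equation}\label{second}
c=\av m+\sum_{n\ge1}\frac{4\kappa^2|j_n|^2}{n^2-4\kappa^2}+O(\epsilon^3)~.
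\end{equation}
For the dilaton, to this order, $|j_n|^2=\frac14\epsilon^2f_n^2\cos^2nx$ and $\av m=1+\sum_{n\ge1}|j_n|^2$. Hence
\begin{equation}\label{csecond}
c=1+\frac{\epsilon^2}{4}\sum_{n\ge1}\frac{n^2f_n^2\cos^2nx}{n^2-4\kappa^2}+O(\epsilon^3)~.
\end{equation}
This expansion needs only that the unperturbed multipliers $e^{\pm2\pi i\kappa}$ be distinct. It therefore holds also at any larger fixed $\kappa$ for which $2\kappa$ is not an integer.

Return now to finite $\epsilon$. The function $c$ is even in $\kappa$, because ${\rm diag}(1,-1)$ conjugates $N$ into $-N$. By \eqref{second} it has no term linear in $\epsilon$. Analyticity then gives $c(\kappa,x)-c(0,x)=O(\epsilon^2\kappa^2)$. The same bound holds after applying $\kappa\partial_\kappa$ or $\partial_x$, since $\partial_x{\cal M}$ is bounded and analytic in $\kappa$ and $\epsilon$. Using $k\partial_k=\kappa\partial_\kappa+x\partial_x$ and \eqref{czero} in \eqref{delay}, we obtain our main formula,
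\begin{equation}\label{main}
\frac{\Delta t}{D(z)}=1-\frac{d}{dk}\left[k\sqrt{C(k)}\right]+O\big(\epsilon^2\kappa_e^2(1+x)\big)~,\qquad
C(k)\equiv\frac{c(0,x)^2}{c_0^2}=\frac{\big\langle1/\tilde U\big\rangle}{\av{1/U}}~.
\end{equation}

For $f=\cos\theta$ the average is elementary, and $C^2=(1-\epsilon^2)/(1-\epsilon^2\cos^2x)$. At small $\epsilon$,
\begin{equation}\label{cosine}
\Delta t=\frac{\epsilon^2}{4}D(z)\,h(x)~,\qquad h(x)\equiv\sin^2x+x\sin2x~.
\end{equation}
The result of \cite{LPW} is proportional instead to $-(\omega/k)^2(\cos^2x+x\sin2x)$. It follows from the opposite limit $\kappa\gg1$ of \eqref{csecond}, in which $c-1=-\epsilon^2\cos^2x/(16\kappa^2)$. The WKB series is the expansion of $1/(1-4\kappa^2)$ in powers of $1/\kappa^2$, and it diverges for $\kappa<1/2$. The criterion $\kappa\gg\epsilon$ used in \cite{LPW} is therefore not sufficient.

The fit in \cite{LPW} has $\omega=5.37$ TeV, $x=2$ and $\epsilon=10^{-10}$ at $k=13.22$ GeV. This gives $\kappa_e=0.07$, well inside \eqref{cond}. We use the same cosmology, $\Omega_{m0}=0.279$, $\Omega_{\Lambda0}=0.721$ and $H_0^{-1}=4.40\times10^{17}$ s, for which $H_0D(4.35)=1.77$. With $h(2)=-0.687$, Eq.~\eqref{cosine} gives
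\begin{equation}
\Delta t\simeq-1.3\times10^{-3}~{\rm s}~.
\end{equation}
The finite-$\kappa$ terms in \eqref{csecond} change this by less than 7\%. The photon arrives early, and the effect is four orders of magnitude smaller than the one reported. A delay of 16.54 s at the same $\omega$ needs, for example, $l_N^{-1}=266$ GeV and $\epsilon\simeq7\times10^{-9}$.

There is also a physical reason to work below the resonance. Near $\kappa=1/2$, a mode grows in $\theta$ at the rate $[\epsilon^2\cos^2x/16-(\kappa-\frac12)^2]^{1/2}$, while $d\kappa/d\theta=-H/(a\omega)$. The usual narrow-resonance estimate \cite{KLS} gives $\pi\epsilon^2a\omega\cos^2x/(16H)$ for the logarithm of its final occupation number. This is of order $10^{24}$ for the fit of \cite{LPW}. The cutoff $k<a/l_N$ of \cite{BH} removes these modes when $a\omega l_N>2$, and every remaining photon then has $\kappa<1/2$. We use this estimate only as motivation.

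\section{Time Delay Laws from Non-Commutativity}

In this section we find which functions of $k$ can appear in \eqref{main}. We take $\kappa_e\to0$ at fixed $\omega l_N^2$. At finite $\kappa_e$, the results hold up to the remainder in \eqref{main}.

The key step is the factorization
\begin{equation}
\frac1{\tilde U}=2\int_0^\infty d\lambda\;e^{-\lambda U(\theta+x)}\,e^{-\lambda U(\theta-x)}~.
\end{equation}
Let $e_n(\lambda)=\av{e^{-\lambda U}e^{-in\theta}}$. By Parseval's theorem, the average of the integrand is $\sum_{n\in\mathbb Z}|e_n|^2e^{2inx}$. The sum and the integral can be exchanged, because $\sum_n|e_n|^2\le e^{-2\lambda(1-\epsilon)}$. We find
\begin{equation}\label{pos}
C(k)=\sum_{n\ge0}w_n\cos2nx~,\qquad
w_n=\frac{2(2-\delta_{n0})}{\av{1/U}}\int_0^\infty|e_n(\lambda)|^2d\lambda\ \ge0~,\qquad \sum_{n\ge0}w_n=1~.
\end{equation}
Thus \emph{the squared phase velocity is a positive-definite function of $k$, for every waveform and amplitude.}

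It is convenient to use the mean delay $\bar t(k)=k^{-1}\int_0^k\Delta t\,dk'$, from which $\Delta t=d(k\bar t)/dk$. By \eqref{main}, $\bar t=D(1-\sqrt C)$. To first order in $\bar t/D$ this is $D(1-C)/2$, that is,
\begin{equation}\label{law}
\bar t(k)=D(z)\sum_{n\ge1}w_n\sin^2(n\omega l_N^2k)~,\qquad w_n\ge0~.
\end{equation}
Conversely, \eqref{id} gives
\begin{equation}
\bar t(k)=\frac{\epsilon^2}{4}D(z)\,[1+O(\epsilon)]\sum_{n\ge1}f_n^2\sin^2nx~,
\end{equation}
uniformly in $k$. Any finite set of non-negative weights is therefore realized by $f_n\propto\sqrt{w_n}$, up to an overall scale and a relative error $O(\epsilon)$. In this sense \emph{the delay laws of the model are precisely those of the form \eqref{law}.} Four consequences follow.

First, $\bar t\ge0$. Photons of a particular energy may arrive early, but the average over any band that starts at zero energy is never an advance.

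Second, $|\sin(\alpha+\beta)|\le|\sin\alpha|+|\sin\beta|$ and Minkowski's inequality give
\begin{equation}\label{sub}
\sqrt{\bar t(k+k')}\le\sqrt{\bar t(k)}+\sqrt{\bar t(k')}~,\qquad \bar t(nk)\le n^2\,\bar t(k)\quad(n=1,2,\dots)~.
\end{equation}
A limit at low energy thus implies a limit at high energy, whatever the waveform.

Third, a power law $\bar t\propto k^\gamma$ with $\gamma>0$ can be approximated uniformly on an interval $[0,K]$ if and only if it is subluminal and $\gamma\le2$. Necessity follows from $0\le\bar t(2k)\le4\bar t(k)$. For sufficiency when $\gamma<2$, write
\begin{equation}
k^\gamma\propto\int_0^\infty\frac{db}{b^{1+\gamma}}\,\sin^2bk~.
\end{equation}
Truncated Riemann sums with nodes $b=n\omega l_N^2$ have the form \eqref{law}. They converge uniformly on $[0,K]$ as the spacing shrinks and the truncation is lifted. The case $\gamma=2$ is the limit of a single harmonic as $\omega l_N^2\to0$.

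Fourth, let $f$ be continuously differentiable. Comparing \eqref{id} with \eqref{pos} as $x\to0$ gives $C=1-k^2/M_2^2+o(k^2)$, where
\begin{equation}\label{M2}
\frac1{M_2^2}=2\omega^2l_N^4\sum_nn^2w_n=l_N^4\,\frac{\av{(\partial_\tau U)^2/U^3}}{\av{1/U}}~.
\end{equation}
Since $\Delta t=D\sum_nw_nh(nx)$ and $|h(y)|\le3y^2$,
\begin{equation}\label{envelope}
|\Delta t|\le\frac32\,D(z)\,\frac{k^2}{M_2^2}~.
\end{equation}
The right side is the actual delay as $k\to0$.

A waveform with jumps gives a linear law. Let $U=U_1$ on an interval that fills a fraction $\sigma\le1/2$ of the period, and $U=U_2$ elsewhere. For $x\le\pi(1-\sigma)$, the values $U_+$ and $U_-$ differ on a fraction $(2/\pi)\min(x,\pi\sigma)$ of the period. Eq.~\eqref{id} then gives, with no expansion in $\epsilon$ or $l_N$,
\begin{equation}\label{linear}
C(k)=1-\frac{\min(k,k_s)}{M_1}~,\qquad k_s=\frac{\pi\sigma}{\omega l_N^2}~,\qquad
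\frac1{M_1}=\frac{\omega l_N^2\,(U_1-U_2)^2}{\pi U_1U_2(U_1+U_2)\av{1/U}}~.
\end{equation}
Below $k_s$, the frequency $E=kc$ obeys
\begin{equation}\label{disp}
E^2=c_0^2k^2\left(1-\frac{k}{M_1}\right)~,\qquad \Delta t=D(z)\,\frac{k}{M_1}~,
\end{equation}
for both polarizations. This is the relation postulated in \cite{ACEMNS}. It avoids the birefringence of \cite{MP} because \eqref{eom} is non-local. For the square wave $U=1\pm\epsilon$, the scale is $M_1=\pi/(2\epsilon^2\omega l_N^2)$. When $\sigma<1/2$, the delay takes the constant value $Dk_s/(2M_1)$ on the plateau $k_s<k<k_s(1-\sigma)/\sigma$.

We now compare with data. The analysis of \cite{LHAASO} uses the distance factor $\int(1+z')^ndz'/H$ of \cite{JP}, whereas ours is $D(z)$. At $z=0.151$ this lowers both scales by a factor of 1.08, so that
\begin{equation}
M_1>9\times10^{19}~{\rm GeV}~,\qquad M_2>6.4\times10^{11}~{\rm GeV}~.
\end{equation}
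These limits apply only if the corresponding power law holds across the observed band of 0.2--7 TeV. If that band lies on the plateau of \eqref{linear}, there is no lag within it.

Eq.~\eqref{sub} gives a test that covers all waveforms at once. For GRB 090510, at $z=0.903$, a limit of 30 ms/GeV on the lag is reported in \cite{GRB090510}. Suppose that the propagation delay in that burst obeys $\Delta t\le(30~{\rm ms/GeV})\,k$ for $k\le3$ GeV. This is an assumption, since the published limit was derived for a linear law.

Let $k_1=12.68$ GeV and $k_2=13.92$ GeV be the ends of the energy interval quoted for the GRB 080916C photon. At $z=0.903$ we then have $\bar t(k_2)\le25\,\bar t(k_2/5)\le1.044$ s and $\bar t(k_2-k_1)\le0.0186$ s. By \eqref{sub}, the average of $\Delta t$ over this interval satisfies
\begin{equation}
\frac{k_2\bar t(k_2)-k_1\bar t(k_1)}{k_2-k_1}
\le\bar t(k_2)+\frac{2k_1}{k_2-k_1}\sqrt{\bar t(k_2)\,\bar t(k_2-k_1)}<3.9~{\rm s}~.
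\end{equation}
Since $H_0D(0.903)=0.723$, the same average for GRB 080916C is below 9.6 s. Under the stated assumption, no waveform reaches 16.54 s on average over the interval.

Lastly, we ask whether the background can be an ordinary dynamical field. For this we allow any smooth $\Phi>0$, periodic or not, and drop \eqref{cond}. Let a prime denote $\partial_\eta$, and put $u,v=\tilde\Phi^{1/2}(A\pm iA'/k)$ and $q=\tilde\Phi'/(2\tilde\Phi)$. Eq.~\eqref{eom} becomes
\begin{equation}
u'=-iku+qv~,\qquad v'=ikv+qu~.
\end{equation}
The quantity $|u|^2-|v|^2$ is conserved, so a mode that starts with $v=0$ keeps $|v|<|u|$. The extra phase of $u$ is $\delta(k)={\rm Im}\int q\,(v/u)\,d\eta$, and hence $|\delta|\le\int|q|\,d\eta$.

Now $\partial_\tau\ln\tilde\Phi$ is a weighted mean of $\partial_\tau\ln\Phi$ at $\tau\pm l_N^2k$. It follows that $|\delta|\le L$, where $L$ is the total variation of $\ln\Phi$ over the flight, extended by $l_N^2k$ at each end. The group delay relative to the light cone is $d\delta/dk$. Its averages over two bands of width at least $\Delta k$ therefore differ by at most $4L/\Delta k$.

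Let the dilaton have kinetic energy $\frac12\Lambda^2(d\ln\Phi/dt)^2$, and let all other energy densities be non-negative. The Friedmann equation gives $|d\ln\Phi|\le\sqrt6\,(M_P/\Lambda)\,d\ln a$, with $M_P$ the reduced Planck mass. We take $l_N^2k$ to be negligible on cosmic time scales. For $z=4.35$ and $\Delta k=100$ keV, the lag between the two bands is then at most
\begin{equation}\label{energy}
\frac{4\sqrt6\,M_P\ln(1+z)}{\Lambda\,\Delta k}\simeq0.26~{\rm s}\times\frac{\rm GeV}{\Lambda}~.
\end{equation}
A lag of 16.54 s would need $\Lambda<16$ MeV, whatever the time dependence. For $\Lambda\ge1$ TeV the lag is below 0.3 ms.

\section{Non-Commutativity from an Oscillating Metric}

Ref.~\cite{LPW} also considered the non-commutative graviton-photon coupling, whose mode equation is
\begin{equation}
\partial_\tau(\beta^+\partial_\tau A)+k^2\beta^-A=0~,\qquad
\beta^\pm=\tfrac12\left[a^{\pm2}(\tau+l_N^2k)+a^{\pm2}(\tau-l_N^2k)\right]~.
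\end{equation}
For smooth expansion they found a negligible superluminal effect, of order $l_N^4k^2H^2$. They left open what an oscillation of the scale factor would do. We can now answer this for rapid periodic oscillations.

Write $a^2=\bar a^2U(\omega\tau)$ with $\bar a$ slowly increasing. As in \eqref{eom}, we neglect the shifts in the argument of the slow factor. With $\kappa=k/(\omega\bar a^2)$ we recover \eqref{sys}, now with
\begin{equation}
p=1/\tilde U~,\qquad r=\tfrac12\left(1/U_++1/U_-\right)~.
\end{equation}
These coefficients are positive, periodic, analytic in $\epsilon$, and equal to one at $\epsilon=0$. Their averages are $1+O(\epsilon^2)$, and $\av r$ does not depend on $k$. The derivation of \eqref{main} therefore goes through unchanged, with the same function $C(k)$. Mean proper time acquires a constant factor $\langle U^{-1/2}\rangle$, which cancels in $\Delta t/D$. The classification \eqref{law} and the linear law \eqref{disp} hold as they stand.

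The two couplings differ in the speed of soft photons. For the dilaton, $c_0=\av{1/U}^{1/2}$ exceeds the speed of the light cone. For the metric, $c_0=\av{1/U}$ is exactly the mean speed of a null geodesic, which obeys $|d{\bf x}|/d\tau=1/(\bar a^2U)$. Since $C\le1$, the phase velocity in the limit $\kappa\to0$ never exceeds that of the light cone. The sign is opposite to that found for smooth expansion.

The size of the effect is no longer set by the mean Hubble rate. A square wave with $\epsilon$ of order one and $\omega\sim l_N^{-1}$ gives $M_1\sim l_N^{-1}$. For a small smooth oscillation, $\partial_\tau\ln U=2\,\delta H/a$, where $\delta H$ is the oscillating part of the Hubble rate. Eqs.~\eqref{M2} and \eqref{envelope} give
\begin{equation}
|\Delta t|\le6\,D(z)\,l_N^4k^2\av{\delta H^2}_{\rm today}[1+O(\epsilon)]~.
\end{equation}
An enhancement over smooth expansion thus requires $|\delta H|\gg H_0$. In spatially flat Einstein gravity with matter obeying the null energy condition, $H$ is monotonic and this cannot happen. An ordinary scalar oscillating in its potential is not enough.

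\section{Conclusion}

We have obtained the photon time delay from non-commutative coupling to a rapidly oscillating dilaton or scale factor, for general waveform and amplitude and with a controlled error. The result replaces the WKB formula of \cite{LPW} in the regime where that formula was applied.

In the limit of rapid oscillation the squared phase velocity is positive definite, and the possible mean delays are the positive sums \eqref{law}. They cover all subluminal powers up to the second, and no higher ones. A two-level background gives an exactly linear dispersion relation without birefringence.

We do not claim that the lag in GRB 080916C is a propagation effect, and the bounds of Sec.~III point the other way. The backgrounds used here are prescribed. Eq.~\eqref{energy} and the end of Sec.~IV show that an observable effect would require unconventional dynamics, which we have not constructed.

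\end{document}
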